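\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\lie}{\mathfrak{l}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}
\title{Intermediate subfactors and the Weyl alcove}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each weight $\lambda$ in the Weyl alcove of a simple Lie algebra $\g$ at
level $k$ determines an irreducible subfactor of finite index. We find
its lattice of intermediate subfactors, for every $\lambda,$ when
$k\geq 5$ in types $A,$ $B,$ $C,$ $D$ and $G_2,$ and when
$k\geq 7,9,16,37$ in types $F_4,$ $E_6,$ $E_7,$ $E_8$ respectively. If
the index is not one, each subgroup of the group of simple currents
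fixing $\lambda$ contributes two elements to the lattice, and there are
no others. Thus the subfactor is maximal exactly when no nontrivial
simple current fixes $\lambda.$ Xu proved this criterion in type $A$ at
generic levels. We show that it holds in all classical types at every
level $k\geq 3,$ and that for $G_2$ it has exactly two exceptions at
these levels.
\end{abstract}
\maketitle

\section*{Introduction}

One of the main sources of subfactors is the representation theory of
quantum groups at roots of unity. Wenzl \cite{Wenzl} and Xu \cite{Xu98}
showed that the ribbon category spanned by the Weyl alcove is unitary,
so that every weight $\lambda$ in the alcove gives an irreducible
subfactor, with index the square of the quantum dimension of $\lambda.$
In conformal field theory the corresponding objects are the
Jones--Wassermann subfactors, which measure the failure of Haag duality
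in a positive energy representation of a loop group \cite{Wassermann}.

The Galois theory of a subfactor $N\subset M$ is the study of the factors
lying between $N$ and $M.$ In the irreducible finite index case they form
a finite lattice \cite{Bisch,Watatani}, which generalizes an interval in
the subgroup lattice of a finite group. The subfactor is \emph{maximal}
if the lattice has just two elements. For the subfactor attached to
$\lambda$ this is the lattice of subalgebras of
$\lambda\otimes\lambda^\dagger.$ It is hard to compute directly, because
the multiplicities in $\lambda\otimes\lambda^\dagger$ are large and the
product is given by $6j$-symbols.

The closest earlier result is due to Xu \cite{Xu09}. He proved that for
$\mathrm{SU}(N)$ at a level $k\neq N,N\pm2$ the subfactor is maximal if
and only if $\lambda$ is not fixed by a nontrivial simple current. To our
knowledge the maximality problem has remained open at the three excluded
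levels and for general weights in the other types, as has the problem of
finding the whole lattice. Theorem \ref{th:lattice} below finds the
lattice for every weight and every pair $(\g,k)$ with $k\geq5,$ apart
from $49$ pairs of types $E$ and $F$ which we leave undecided. Theorem
\ref{th:low} settles maximality at levels three and four for the
classical algebras and $G_2.$ We do not determine the whole lattice below
level five.

The method comes from Sawin's classification of the closed subsets of the
Weyl alcove \cite{Sawin}. Sawin avoids decomposing
$\lambda\otimes\lambda^\dagger.$ He tensors $\lambda$ with one small
representation $\mu,$ observes that the product is reducible, and
concludes that $\lambda\otimes\lambda^\dagger$ shares a nontrivial
summand with $\mu\otimes\mu^\dagger.$ That small summand then generates
the root lattice. A subalgebra is not a closed subset, but we show that
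it gives rise to two closed subcategories which centralize each other, in
the category of local modules over its center. This reduction (Proposition
\ref{pr:commutant}) holds for a simple object of any unitary modular
category. When the center is made of simple currents, Sawin's count can
be repeated for modules, and it forces one of the two subcategories to be
almost trivial.

It remains to control the center, which is a commutative algebra.
Commutative algebras in these categories have not been classified.
Gannon \cite{Gannon}, following Ocneanu and Schopieray, showed that they
are made of simple currents above a level roughly cubic in the rank. Ours
has the extra property of acting on a simple object, and this lets us
work at levels bounded independently of the rank. Here we use Ocneanu's
observation that small weights tend to induce simple modules, together
with the vanishing of entries of the $S$-matrix. Ideas of both kinds
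already appear in \cite{Xu09}.

Section 1 collects what we need about the alcove and about algebras in
it. Section 2 states the classification and proves the reduction, and
Section 3 completes the proof. Section 4 treats levels three and four and
the two exceptional weights of $G_2.$

\section{The Weyl Alcove and Its Algebras}

Let $\g$ be a simple Lie algebra with simple roots $\alpha_i,$
fundamental weights $\lambda_i,$ highest root $\theta,$ highest short
root $\beta,$ Weyl vector $\rho$ and dual Coxeter number $\check h.$ The
inner product is normalized by $(\theta,\theta)=2.$ For a dominant weight
$\mu$ put
\[
|\mu|=(\mu,\theta),\qquad \Omega(\mu)=(\mu,\mu+2\rho)/2,\qquad
h_\mu=\Omega(\mu)/(k+\check h).
\]
The Weyl alcove at level $k$ consists of the dominant weights with
$|\mu|\leq k.$ These label the simple objects of a unitary modular
category $\Cat,$ which can be built from the quantum group or,
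equivalently \cite{Finkelberg}, from the level $k$ affine vertex operator
algebra. We identify a weight with its object, and write $\one$ for the
weight $0,$ $\mu^\dagger$ for the dual, $d$ for the quantum dimension and
$c$ for the braiding. The twist of $\mu$ is $t_\mu=e^{2\pi ih_\mu}.$ A
summand $\eta$ of $\mu\otimes\nu$ is also a summand of the classical
tensor product, so
\begin{equation}\label{eq:bounds}
|\eta|\leq|\mu|+|\nu|,\qquad \Omega(\eta)\leq\Omega(\mu+\nu).
\end{equation}
Two objects $X,Y$ \emph{centralize} each other if $c_{Y,X}c_{X,Y}=1.$
For each $\lambda$ the map $\mu\mapsto S_{\lambda,\mu}/S_{\lambda,0}$ is
a character of the fusion ring, taking duals to complex conjugates.

The \emph{simple currents} are $0$ and the weights $k\lambda_j$ with
$\alpha_j$ long and $|\lambda_j|=1.$ They form a group $\J$ under
$\otimes,$ and they centralize every weight in the root lattice. Label
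the nodes of the extended Dynkin diagram by the Dynkin labels of $\mu,$
with $k-|\mu|$ at the extra node. Then tensoring with $k\lambda_j$
permutes the labels by a symmetry of the diagram which takes the extra
node to node $j.$ We write $\J_\lambda$ for the stabilizer of $\lambda$
in $\J,$ and call an object \emph{pointed} if it is a sum of simple
currents.

A set of weights in the alcove is \emph{closed} if it is closed under
duals and summands of tensor products. We use the following part of
\cite[Theorem 1]{Sawin}.

\addtocounter{thm}{-1}
\begin{thm}\label{th:sawin}
If $k\geq3,$ a closed subset either lies in $\J$ or contains every weight
of the alcove which belongs to the root lattice.
\end{thm}

From now on $k\geq3.$

\begin{lem}\label{lm:centralize}
If two objects of $\Cat$ centralize each other, one of them is pointed.
\end{lem}

\begin{proof}
Suppose weights $\mu\notin\J$ and $\nu$ centralize each other. The
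weights centralizing $\nu$ form a closed subset, so by Theorem
\ref{th:sawin} they include every $\gamma$ in the root lattice. For these
$S_{\nu,\gamma}=d(\nu)S_{0,\gamma}>0.$ Now $\sum_{J\in\J}S_{J,\gamma}$
equals $|\J|S_{0,\gamma}$ if $\gamma$ is in the root lattice and zero
otherwise. So row $\nu$ of the unitary matrix $S$ is not orthogonal to
the sum of the rows indexed by $\J,$ and $\nu\in\J.$
\end{proof}

Fix a weight $\lambda$ and let $E=\lambda\otimes\lambda^\dagger.$ This is
an algebra in $\Cat,$ whose product $m$ is given by evaluation on the two
middle factors. A \emph{subalgebra} is a subobject which contains $\one$
and is closed under $m.$ The projection onto such a subobject is
automatically a biprojection \cite{Liu}. Hence every subalgebra is an
irreducible $Q$-system, and in particular is separable, and the
subalgebras of $E$ form the lattice of intermediate subfactors of the
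subfactor attached to $\lambda$ \cite{Bisch,ILP}. This holds for any
fully faithful realization of $\Cat$ by bimodules or endomorphisms of a
factor. If $P$ and $Q$ are a right and a left module over a subalgebra
$A,$ multiplicativity of the index gives
\begin{equation}\label{eq:index}
d(P\otimes_AQ)=d(P)d(Q)/d(A).
\end{equation}

Suppose now that $Z$ is a commutative subalgebra. Its twist is trivial,
and the following facts are in Kirillov and Ostrik \cite{KO}.
\begin{itemize}
\item[(Z1)] The $Z$-modules form a fusion category under $\otimes_Z,$ and
$F(\mu)=Z\otimes\mu$ is a tensor functor. For a module $P$ we have
$\Hom_Z(F(\mu),P)\cong\Hom(\mu,P)$ and
$F(\mu)\otimes_ZP\cong\mu\otimes P.$ In particular $F(\mu)$ is simple
if $Z$ and $\mu\otimes\mu^\dagger$ have no nontrivial summand in common.
\item[(Z2)] A module is \emph{local} if its action is unchanged by the
double braiding. Local modules form a ribbon category $\Cat^0_Z,$ with
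braiding and twist induced from $\Cat.$ A simple module is local exactly
when its twist is a scalar.
\item[(Z3)] The category $\Cat_Z^0$ is modular. If $S^Z$ is its
$S$-matrix and $b_{P,\mu}$ is the multiplicity of $\mu$ in the simple
local module $P,$ then $bS=S^Zb$ (see also \cite[Section 1]{Gannon}).
\end{itemize}
The evaluation $E\otimes\lambda\to\lambda$ makes $\lambda$ a simple
$Z$-module, which is local by (Z2).

\section{Subalgebras}

A simple current $J$ occurs in $E$ exactly when $J\in\J_\lambda,$ and
then it occurs once. The inclusion $\iota_J\colon J\to E$ corresponds to
an isomorphism $J\otimes\lambda\to\lambda,$ so
$m(\iota_J\otimes\iota_K)$ is never zero. It follows that the pointed
subalgebras of $E$ are precisely the sums
\[
A_H=\bigoplus_{J\in H}J
\]
over subgroups $H$ of $\J_\lambda.$ Since $\Hom(J\otimes K,E)$ is
one-dimensional, the equation
\[
m(\iota_J\otimes\iota_K)=\epsilon(J,K)\,m(\iota_K\otimes\iota_J)\,c_{J,K}
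\]
defines a bicharacter $\epsilon$ on $\J_\lambda.$ Each $J\in\J_\lambda$
lies in the root lattice and so centralizes itself, whence
$\epsilon(J,J)=t_J=\pm1.$ This determines $\epsilon$ when $\J_\lambda$ is
cyclic, as it always is outside type $D_{2n}.$

We shall see that each subalgebra $A$ has a commutant $A',$ which is a
subalgebra with underlying object $\lambda^\dagger\otimes_A\lambda.$ Let
$k_0=5$ if $\g$ is classical or $G_2,$ and let $k_0=7,9,16,37$ if $\g$ is
$F_4,$ $E_6,$ $E_7,$ $E_8$ respectively.

\begin{thm}\label{th:lattice}
Let $k\geq k_0$ and let $\lambda$ be a weight in the alcove which is not
a simple current. The subalgebras of $\lambda\otimes\lambda^\dagger$ are
the following, and they are all distinct.
\begin{itemize}
\item[(a)] For each subgroup $H\subset\J_\lambda,$ the algebra $A_H,$ of
dimension $|H|.$
\item[(b)] For each subgroup $H\subset\J_\lambda,$ the algebra $A_H',$ of
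dimension $d(\lambda)^2/|H|.$
\end{itemize}
The only inclusions are $A_H\subset A_K$ and $A_K'\subset A_H'$ for
$H\subset K,$ and $A_H\subset A_K'$ for $\epsilon(H,K)=1.$ In particular
the subfactor attached to $\lambda$ is maximal if and only if
$\J_\lambda$ is trivial.
\end{thm}

For example, let $\g=A_1$ and $k\geq5.$ Only the middle weight at even
level has proper intermediate subfactors. It has two, and they are
comparable exactly when $4$ divides $k.$

Our plan is to show that for any subalgebra $A,$ either $A$ or $A'$ is
pointed. In a braided category an algebra ordinarily has two commutants,
one for each sign of crossing. The argument starts from the fact that
inside $E$ they agree. The rest of this section uses only that $\lambda$
is a simple object of a unitary modular category.

Put $c^+_{U,Y}=c_{U,Y}$ and $c^-_{U,Y}=c_{Y,U}^{-1}.$ A morphism
$g\colon Y\to E$ is the same thing as a morphism
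$\hat g\colon Y\otimes\lambda\to\lambda,$ and we put
$g^\pm=\hat g\,c^\pm_{\lambda,Y}\colon\lambda\otimes Y\to\lambda.$

\begin{lem}\label{lm:commute}
For $f\colon U\to E$ and $g\colon Y\to E$ the four equations
\begin{align}
m(f\otimes g)&=m(g\otimes f)\,c^\pm_{U,Y},\label{eq:commute}\\
\hat f\,(1_U\otimes g^\pm)&=g^\pm(\hat f\otimes1_Y)\label{eq:linear}
\end{align}
are equivalent to one another.
\end{lem}

\begin{proof}
Equation (\ref{eq:commute}) says
\[
\hat f(1_U\otimes\hat g)=\hat g(1_Y\otimes\hat f)(c^\pm_{U,Y}\otimes1_\lambda).
\]
Precompose with the isomorphism $1_U\otimes c^\pm_{\lambda,Y}.$ By the
hexagon identity and naturality the right side becomes
$\hat g(1_Y\otimes\hat f)c^\pm_{U\otimes\lambda,Y}=g^\pm(\hat f\otimes1_Y).$
So (\ref{eq:commute}) and (\ref{eq:linear}) are equivalent for each sign.
To compare the signs we may take $Y$ simple. The double braiding on
$\lambda\otimes Y$ is $t_\lambda^{-1}t_Y^{-1}$ times the twist. As the
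twist is natural and $\lambda$ is simple,
\[
g^+=g^-c_{Y,\lambda}c_{\lambda,Y}
=t_\lambda^{-1}t_Y^{-1}\,g^-t_{\lambda\otimes Y}=t_Y^{-1}g^-.
\]
The two forms of (\ref{eq:linear}) therefore differ by a scalar.
\end{proof}

When these equations hold we say that $f$ and $g$ \emph{commute.} By the
lemma this relation is symmetric. Let $A'$ be the largest subobject of
$E$ whose inclusion commutes with that of $A.$ If $g_1$ and $g_2$ commute
with $f$ then so does $m(g_1\otimes g_2),$ by associativity and the
hexagon identity. Hence $A'$ is a subalgebra.

\begin{prop}\label{pr:commutant}
Let $A$ be a subalgebra of $E$ and let $Z=A\cap A'.$
\begin{itemize}
\item[(a)] As an object $A'\cong\lambda^\dagger\otimes_A\lambda.$
Moreover $d(A)d(A')=d(\lambda)^2$ and $A''=A.$
\item[(b)] The subalgebra $Z$ is commutative, $A$ and $A'$ are local
$Z$-modules, and multiplication is an isomorphism
$A\otimes_ZA'\cong Z'.$
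\item[(c)] The objects $A$ and $A'$ centralize each other in $\Cat_Z^0.$
\end{itemize}
\end{prop}

\begin{proof}
By (\ref{eq:linear}), $g$ factors through $A'$ exactly when $g^+$ is a
map of left $A$-modules. Thus
\[
\Hom(Y,A')\cong\Hom_A(\lambda\otimes Y,\lambda)\cong
\Hom(Y,\lambda^\dagger\otimes_A\lambda),
\]
and (\ref{eq:index}) gives the dimension of $A'.$ Applying this to $A'$
shows that $A''$ has the same dimension as $A.$ Since it contains $A,$
they are equal.

The subalgebra $Z$ commutes with both $A$ and $A'.$ In particular it is
commutative. The two forms of (\ref{eq:commute}) together show that the
product of commuting subobjects is unchanged by the double braiding, so
$A$ and $A'$ are local. The image $B$ of $A\otimes A'$ under $m$ is a
subalgebra, because $A$ and $A'$ commute. Its commutant is
$A'\cap A''=Z,$ and therefore $B=Z'.$ Multiplication thus induces a
surjection $A\otimes_ZA'\to Z'.$ Both sides have dimension
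$d(\lambda)^2/d(Z),$ so it is an isomorphism.

The double braiding of $A$ and $A'$ in $\Cat_Z^0$ is the map induced by
$c_{A',A}c_{A,A'}$ on the quotient $A\otimes_ZA'.$ By (b) we may take the
quotient map to be $m,$ and $m\,c_{A',A}c_{A,A'}=m$ on $A\otimes A'.$
This proves (c).
\end{proof}

We call $Z$ the \emph{center} of $A.$ The proposition already shows that
in a unitary modular category with no proper nontrivial fusion
subcategory and no nontrivial commutative irreducible $Q$-system, every
noninvertible simple object gives a maximal subfactor.

\section{Proof of the Theorem}

We divide the argument according to whether the center is pointed.

\subsection{If the center is pointed}

The next lemma is the counting argument of \cite{Sawin}, carried out for
modules.

\begin{lem}\label{lm:count}
Let $Z$ be a commutative subalgebra and $P$ a simple local $Z$-module
which is not pointed as an object of $\Cat.$ Let $\mu$ be a weight
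centralizing $Z$ such that $\mu\otimes\mu^\dagger$ is not pointed. Then
some nontrivial summand of $\mu\otimes\mu^\dagger$ occurs in
$P\otimes_ZP^\dagger.$
\end{lem}

\begin{proof}
Choose a summand $\nu\notin\J$ of $P.$ Suppose the twist of
$\mu\otimes\nu$ were a scalar. Then the double braiding of $\mu$ with
$\nu$ would be a scalar, and that of $\mu^\dagger$ with $\nu$ would be
its inverse. So $\mu\otimes\mu^\dagger$ would centralize $\nu,$ contrary
to Lemma \ref{lm:centralize}.

Since $\mu$ centralizes $Z,$ the module $F(\mu)$ is local, and hence so
is $F(\mu)\otimes_ZP\cong\mu\otimes P.$ Its twist is not a scalar, so by
(Z2) it is not simple. By (Z1)
\[
\dim\Hom(\mu^\dagger\otimes\mu,\,P\otimes_ZP^\dagger)
=\dim\End_Z(F(\mu)\otimes_ZP)\geq2.
\]
The summand $\one$ of $\mu^\dagger\otimes\mu$ contributes only
$\dim\End_Z(P)=1$ to the left side.
\end{proof}

For $k\geq5$ we may take $\mu=\theta$ whenever $Z$ is pointed. Indeed
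$\theta$ centralizes all simple currents, and a nontrivial summand $\eta$
of $\theta\otimes\theta,$ such as $2\theta,$ has $0<|\eta|\leq4$ and so
is not in $\J.$

\begin{lem}\label{lm:free}
If $k\geq5$ and $\g\neq A_1,A_2,$ no summand of $\theta\otimes\theta$ is
fixed by a nontrivial simple current.
\end{lem}

\begin{proof}
Suppose $k\lambda_j$ fixes a summand $\eta.$ We may assume
$(\theta,\alpha_j)=0.$ This is automatic outside type $A.$ In type $A_r$
with $r\geq3$ it fails only for $j=1,r,$ and then we replace the simple
current by its square. Comparing the labels of $\eta$ at node $j$ and at
the extra node gives
\[
k=|\eta|+(\eta,\alpha_j)\leq2|\eta|,
\]
so $|\eta|\geq3.$ Hence $\eta=\theta+\alpha$ for a root $\alpha$ with
$(\alpha,\theta)\geq1,$ and
\[
k=2+(\alpha,\theta)+(\alpha,\alpha_j).
\]
If $\alpha=\theta$ the right side is $4.$ Otherwise $(\alpha,\theta)=1,$
so $\alpha\neq\alpha_j$ and $(\alpha,\alpha_j)\leq1.$ In both cases
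$k\leq4,$ a contradiction.
\end{proof}

\begin{prop}\label{pr:pointed}
Let $k\geq5.$ If the center $Z$ of a subalgebra $A$ is pointed, then $A$
or $A'$ is pointed.
\end{prop}

\begin{proof}
Suppose neither is pointed. We first note that for a weight
$\eta\notin\J,$ the module $F(\eta)$ cannot lie in the fusion subcategory
of $\Cat_Z^0$ generated by $A.$ For if it did, by Proposition
\ref{pr:commutant}(c) it would centralize each simple submodule $Q$ of
$A'.$ The twist of $F(\eta)\otimes_ZQ\cong\eta\otimes Q$ would then be
$t_\eta t_Q.$ So $\eta$ would centralize $A'$ in $\Cat,$ contrary to
Lemma \ref{lm:centralize}. The same holds with $A$ and $A'$ exchanged.

Let $\g\neq A_1,A_2,$ and let $P$ be a simple submodule of $A$ which is
not pointed. Lemma \ref{lm:count} and (Z1) give a nonzero module map
$F(\eta)\to P\otimes_ZP^\dagger$ for some nontrivial summand $\eta$ of
$\theta\otimes\theta.$ By Lemma \ref{lm:free} no nontrivial simple
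current occurs in $\eta\otimes\eta^\dagger,$ so $F(\eta)$ is simple. It
is therefore a summand of $P\otimes_ZP^\dagger,$ which we have just
excluded.

Let $\g=A_1$ or $A_2.$ Then $\J$ has prime order and fixes at most one
weight. If $\nu\notin\J$ is a summand of $A$ or of $A',$ the first
paragraph shows that $F(\nu)$ is not simple. So $Z\neq\one,$ and $\J$
fixes both $\nu$ and $\lambda,$ whence $\nu=\lambda.$ Thus $A$ and $A'$
both contain $\one\oplus\lambda.$ This contradicts
$d(A)d(A')=d(\lambda)^2.$
\end{proof}

\subsection{If the center is not pointed}

Let $\xi$ be the highest weight of a nontrivial representation of $\g$ of
least dimension. We regard $B_2$ as $C_2$ and $D_3$ as $A_3.$ Then
$|\xi|=1$ except for $E_8,$ where $\J$ is trivial. So neither $\xi$ nor
any nontrivial summand of $\xi\otimes\xi^\dagger$ is a simple current.

\begin{lem}\label{lm:small}
A commutative subalgebra $Z$ of $E$ which is not pointed contains a
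nontrivial summand of $(\xi\otimes\xi^\dagger)^{\otimes2}.$
\end{lem}

\begin{proof}
Put $\chi(\mu)=S_{\lambda,\mu}/S_{\lambda,0}.$ Then
$|\chi(\xi)|^2=1+\sum\chi(\eta),$ where $\eta$ runs over the nontrivial
summands of $\xi\otimes\xi^\dagger.$ So $S_{\lambda,\mu}\neq0$ for some
$\mu$ which is either $\xi$ or one of these summands. In both cases
$\mu\notin\J,$ and $\mu\otimes\mu^\dagger$ is a subobject of
$(\xi\otimes\xi^\dagger)^{\otimes2}.$ If the lemma failed, $F(\mu)$ would
be simple by (Z1).

Now $\lambda$ is a simple local module, and the corresponding row of the
matrix $b$ has a single nonzero entry $b_{\lambda,\lambda}=1.$ By (Z3)
\[
0\neq S_{\lambda,\mu}=\sum_PS^Z_{\lambda,P}\,b_{P,\mu}.
\]
So $\mu$ occurs in a simple local module $P,$ and $P\cong F(\mu)$ by
(Z1). Thus the twist of $Z\otimes\mu$ is the scalar $t_\mu.$ Since $Z$
has trivial twist, $\mu$ centralizes $Z,$ contrary to Lemma
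\ref{lm:centralize}.
\end{proof}

We state the next proposition so that it also covers what is needed in
Section \ref{se:low}.

\begin{prop}\label{pr:center}
Assume either that $k\geq k_0,$ or that $k\in\{3,4\},$ $\g$ is classical
or $G_2,$ and $\J_\lambda$ is trivial. If $E$ has a commutative
subalgebra which is not pointed, then $\g=G_2$ and $(k,\lambda)$ is
$(3,2\beta)$ or $(4,\rho).$
\end{prop}

\begin{proof}
Let $Z$ be such a subalgebra and $\zeta$ the summand provided by Lemma
\ref{lm:small}. As $Z$ has trivial twist, $h_\zeta$ is a positive
integer. By (\ref{eq:bounds}),
$\Omega(\zeta)\leq\Omega(2\xi+2\xi^\dagger)=2\check h+e,$ where $e$ is as
follows.
\[
\begin{array}{c|ccccccc}
\g&A,\ C&B,\ D&G_2&F_4&E_6&E_7&E_8\\ \hline
e&2&8&4&12&16&30&72
\end{array}
\]
Thus $h_\zeta=1$ if $2k>e.$ This covers every case except types $B$ and
$D$ at $k=3,4.$ There $\zeta\neq4\xi,$ since $4\xi$ is outside the alcove
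for $k=3,$ and for $k=4$ is a simple current not in $\J_\lambda.$ The
other summands of $\xi^{\otimes4}$ have
$\Omega\leq\Omega(2\lambda_1+\lambda_2)=2\check h+4,$ so again
$h_\zeta=1.$ In all cases, then,
\begin{equation}\label{eq:level}
h_\zeta=1\qquad\text{and}\qquad k\leq\check h+e.
\end{equation}

By \cite{HKL}, $Z$ is a vertex operator algebra extending the affine one,
with the same Virasoro element, and local $Z$-modules are its modules.
Its weight one subspace is a reductive Lie algebra $\lie$ whose
affinization acts integrably \cite{DM04,DM06}. As a $\g$-module $\lie$ is
the sum of $\g$ and the summands of $Z$ with $h=1,$ so it contains
$\zeta.$ The trivial representation does not occur in $\lie,$ and the
adjoint occurs once because $h_\theta<1.$ Hence $\lie$ is simple, and
$\g\subset\lie$ is a proper conformal embedding.

Let $M$ be the integrable $\hat\g$-module with highest weight $\lambda.$
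It is also an $\hat\lie$-module, necessarily irreducible. It is not the
vacuum module of $\hat\lie,$ which is reducible under $\hat\g.$ Let $M_0$
and $M_1$ be the two lowest energy eigenspaces of $M.$ Since $M$ is
irreducible under $\hat\g,$
\begin{equation}\label{eq:depth}
M_0\text{ is irreducible under }\g,\qquad
R:=\dim M_1/\dim M_0\leq\dim\g.
\end{equation}

Conformal embeddings were classified in \cite{BB,SW}. The level of $\lie$
is one. The four items below list those with $\g$ simple and $k\geq3,$
and we test each against (\ref{eq:level}) and (\ref{eq:depth}). We write
$X_{r,k}$ for type $X_r$ at level $k,$ and $n=\dim U.$

\begin{itemize}
\item \emph{$\lie$ is exceptional.} These are $A_{1,28}\subset G_2,$
$A_{2,9}\subset E_6,$ $A_{2,21}\subset E_7,$ $C_{2,12}\subset E_8$ and
$G_{2,3}\subset E_6.$ The first four violate (\ref{eq:level}). In the
last $\dim M_0=27,$ so $\lambda=2\beta.$

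\item \emph{$\lie=\mathfrak{sp}(U).$} These are $A_{1,10},$ $C_{3,5},$
$A_{5,6},$ $D_{6,8}$ and $E_{7,12},$ with $n=4,14,20,32,56.$ The last is
excluded by hypothesis. In the others $\lie/\g$ is irreducible, so
$\zeta$ is twice the highest weight of $U.$ In the usual coordinates this
is $(6),$ $(2,2,2),$ $(1,1,1,-1,-1,-1)$ or $(1,1,1,1,1,\pm1).$ In each
case the absolute values add up to $6,$ whereas for a weight of
$(\xi\otimes\xi^\dagger)^{\otimes2}$ they add up to at most $4.$

\item \emph{$\lie=\mathfrak{sl}(U).$} Here $U$ is $S^2\C^N$ for
$A_{N-1,N+2},$ or $\Lambda^2\C^N$ for $A_{N-1,N-2}$ with $N\geq5,$ or has
dimension $16$ for $D_{5,4}$ or $27$ for $E_{6,6}.$ The last is excluded
by hypothesis. For $N=2$ we get $k=4$ and $\lambda=2\lambda_1,$ which is
also excluded, since it is fixed by $\J.$

Up to duality $M_0=\Lambda^jU$ with $1\leq j\leq n/2.$ The charge $j$
sector of $n$ complex fermions is $M$ tensored with the Fock space of one
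boson. Counting states gives
$\dim M_1=n\binom n{j-1}+n\binom n{j+1}-\binom nj,$ so
\[
R=\frac{nj}{n-j+1}+\frac{n(n-j)}{j+1}-1.
\]
Each $U$ is the tangent space of a compact Hermitian symmetric space. By
Kostant's theorem \cite{Kostant} the number of irreducible summands of
$\Lambda^jU$ is the $2j$th Betti number of that space, which is
nondecreasing for $j\leq n/2.$ It equals $2$ at $j=3$ in the two series
(with $N\geq3$), and at $j=4$ for $D_5.$ So in the two series $j\leq2,$
and
\[
R>n(n-2)/3\geq N^2-1.
\]
For $D_5$ we have $j\leq3$ and $R\geq52>45.$ Both contradict
(\ref{eq:depth}).

\item \emph{$\lie=\mathfrak{so}(U).$} Here $U$ is the adjoint
representation with $k=\check h;$ or the traceless part of $S^2\C^N$ for
$\mathfrak{so}_N$ with $N\geq5,$ $k=N+2;$ or the traceless part of
$\Lambda^2\C^{2r}$ for $C_{r,r-1}$ with $r\geq4;$ or has dimension
$42,70,128,26$ for $C_{4,7},$ $A_{7,10},$ $D_{8,16},$ $F_{4,3}.$ The last
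is excluded by hypothesis, and in the others $\dim\g\leq4n/3.$ The module
$M$ is built from $n$ real fermions, and $M_0$ is either $U$ or a spin or
half-spin representation.

If $M_0=U$ then $M_1=U\oplus\Lambda^3U$ and $R=1+(n-1)(n-2)/6.$ So
(\ref{eq:depth}) forces $n\leq10,$ and $U$ is the adjoint representation
of $A_2$ or $C_2.$ For $C_2$ we have $R=13>10.$ This leaves $A_{2,3}$
with $\lambda=\rho.$

In the spin case $R=n.$ So $n\leq\dim\g,$ and $U$ is the adjoint
representation or the traceless part of $\Lambda^2\C^{2r}.$ Let $z$ be
the dimension of the zero weight space of $U,$ which is the rank of $\g$
in the first case and $r-1\geq3$ in the second. The subalgebra
$\mathfrak{so}_z$ of $\lie$ commutes with the Cartan subalgebra of $\g,$
and it acts on each weight space of $M_0$ by a sum of spin or half-spin
representations. If $z\geq3$ then no weight space is one-dimensional, and
$M_0$ is reducible under $\g.$ This leaves $A_{2,3},$ $C_{2,3}$ and
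$G_{2,4}$ with $U$ adjoint, and in each of them $\lambda=\rho.$

Finally, for $A_{2,3}$ and $C_{2,3}$ all the labels of $\rho$ on the
extended diagram equal $1.$ So $\rho$ is fixed by $\J$ and is excluded by
hypothesis.\qedhere
\end{itemize}
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{th:lattice}]
Let $A$ be a subalgebra. Its center $Z$ is pointed by Proposition
\ref{pr:center}, so $A$ or $A'$ is pointed by Proposition
\ref{pr:pointed}. Since $A''=A,$ it follows that $A=A_H$ or $A=A_H'$ for
some $H.$

The algebras $A$ and $A'$ cannot both be pointed. If they were, then by
Proposition \ref{pr:commutant} so would be
$A\otimes_ZA'\cong Z'\cong\lambda^\dagger\otimes_Z\lambda.$ But by Lemma
\ref{lm:count} this object contains a nontrivial summand of
$\theta\otimes\theta.$ Hence no $A_K'$ is contained in any $A_H.$ Passing
to the commutant reverses inclusions and is an involution, so the listed
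algebras are distinct and the inclusions within each family are as
stated. Lastly, $A_H\subset A_K'$ means that $A_H$ and $A_K$ commute,
which is the condition $\epsilon(H,K)=1.$
\end{proof}

The hypothesis $k\geq k_0,$ as opposed to $k\geq5,$ entered only through
Proposition \ref{pr:center}. By Lemma \ref{lm:small}, the theorem
therefore also holds for any of the $49$ remaining pairs at which no
nontrivial summand $\zeta$ of $(\xi\otimes\xi^\dagger)^{\otimes2}$ has
integral $h_\zeta.$

\section{Maximality at Levels Three and Four}\label{se:low}

At these levels Lemma \ref{lm:free} is not available. It is not needed
for maximality, since a weight with trivial stabilizer has no pointed
subalgebra other than $\one.$

\begin{thm}\label{th:low}
Let $\g$ be classical or $G_2,$ let $k\geq3,$ and let $\lambda$ be a
weight in the alcove which is not a simple current. The subfactor
attached to $\lambda$ fails to be maximal exactly in the following cases.
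\begin{itemize}
\item[(a)] A nontrivial simple current fixes $\lambda.$
\item[(b)] $\g=G_2$ and $(k,\lambda)$ is $(3,2\beta)$ or $(4,\rho).$
\end{itemize}
\end{thm}

\begin{proof}
Suppose neither case holds, and let $A$ be a subalgebra. By Proposition
\ref{pr:center} its center is pointed, and so equals $\one.$ By
Proposition \ref{pr:commutant}(c), $A$ and $A'$ centralize each other in
$\Cat.$ By Lemma \ref{lm:centralize} one of them is pointed, and so
equals $\one.$ Thus $A=\one$ or $A=E.$

In case (a), Lemma \ref{lm:count} with $Z=\one,$ $P=\lambda$ and
$\mu=\xi$ shows that $E$ is not pointed. So $A_{\J_\lambda}$ lies
strictly between $\one$ and $E.$

For case (b), recall that the weight $a\beta+b\theta$ of $G_2$ is in the
alcove when $a+2b\leq k,$ and that
\[
\Omega(a\beta+b\theta)=(a^2+3ab+3b^2+5a+9b)/3.
\]
At $k=3$ let $Z$ be the algebra of the conformal embedding
$G_2\subset E_6.$ It has a local module with lowest energy $2/3$ and
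lowest eigenspace of dimension $27.$ The only weight in the alcove with
$h\equiv2/3$ modulo $1$ is $2\beta,$ whose classical dimension is $27.$
So this module is the simple object $2\beta.$ At $k=4$ let $Z$ be the
algebra of $G_2\subset\mathfrak{so}_{14}.$ A half-spin module has lowest
energy $7/8$ and lowest eigenspace of dimension $64.$ The only weight
with $h\equiv7/8$ is $\rho,$ of classical dimension $64,$ so this module
is the simple object $\rho.$

In either case the action of $Z$ on $\lambda$ is a unital homomorphism
$Z\to E,$ which is injective because $Z$ is a simple module over itself.
Its image is a subalgebra different from $\one.$ Being commutative, it is
contained in its commutant, and since $E'=\one$ it is also different from
$E.$
\end{proof}

The second exception shows that in Theorem \ref{th:lattice} the bound
$k\geq5$ cannot be lowered for $G_2.$

\end{document}
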